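# Confidence intervals for adaptive Markov Chain Monte Carlo without convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study adaptive MCMC algorithms built from reversible ergodic kernels that are Lipschitz, relative to their Dirichlet forms, in a finite-dimensional parameter. Suppose that the parameter path has finite $p$-variation for some $p<2$ and converges within the parameter space. We show that a functional central limit theorem then holds for every function with finite asymptotic variance, and that the fixed-b confidence interval is valid. No drift, minorization or containment condition is imposed, and the adaptation rule is otherwise arbitrary. The exponent is sharp: the central limit theorem can fail at $p=2$, and the chain can be transient for $p>2$.

**Keywords:** adaptive MCMC; confidence interval; Dirichlet form; Kipnis–Varadhan theorem; lag-window estimators; $p$-variation

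## 1. Introduction

Many MCMC samplers tune themselves as they run, and their error bars must account for this. For a fixed reversible kernel the theory needs very little. If the asymptotic variance of $h$ is finite, then the central limit theorem holds (Kipnis and Varadhan [17]) and the fixed-b confidence interval is valid (Atchadé [4]). For irreducible aperiodic chains and square-integrable $h$, this condition is also necessary for the central limit theorem (Brown, Rosenthal and Zhou [7]). Our aim is to prove that the same condition suffices for adaptive chains.

The central limit theorems that we know for adaptive chains require much more. They assume uniform ergodicity, or geometric or polynomial drift and minorization conditions, simultaneously over a set of parameters (Andrieu and Moulines [1], Atchadé and Fort [5], Fort *et al.* [12], Laitinen and Vihola [18]). Results on variance estimation (Atchadé [3]) and on increasingly rare adaptation (Chimisov, Łatuszyński and Roberts [9], Hofstadler and Rudolf [15]) also rely on simultaneous convergence rates. Even the convergence of the marginals is usually obtained from the containment condition of Roberts and Rosenthal [23], which is hard to verify (Craiu *et al.* [10]). Some assumption is unavoidable: Łatuszyński, Roberts and Rosenthal [19] constructed a transient adaptive Gibbs sampler whose parameter converges to a value at which the kernel is ergodic.

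We show that the assumption can be placed on the *path of the parameter*, which the user sees and controls. If this path has finite $p$-variation for some $p<2$, then the strong law of large numbers and the Kipnis–Varadhan invariance principle hold (Theorem 2.1), and lag-window confidence intervals are valid (Theorem 2.2). The kernels may converge arbitrarily slowly. They need only satisfy a Lipschitz condition, which holds *for every target* in the case of random-scan Gibbs samplers and of random walk Metropolis samplers with Student proposals. Theorem 2.5 shows that the range $p<2$ cannot be enlarged.

There is a heuristic reason for this threshold. Along a stationary reversible chain, a function of finite Dirichlet energy is a sum of a forward and a backward martingale (Lyons and Zheng [21]). Martingales have controlled $q$-variation for $q>2$ (Lépingle [20]), and such paths can be integrated against paths of finite $p$-variation when $p<2$ (Young [24]).

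An adaptive chain is neither stationary nor reversible, so the proof takes another route. We derive an energy inequality, in the manner of Moser [22], for the joint density of the state and a discretization of the parameter. We then close these inequalities by chaining over all scales of discretization. A truncation related to the filling scheme of Chacon and Ornstein [8] shows that, off an event of small probability, the chain has a bounded density *at all times*. This fact replaces containment. Exponential weights, as in Davies [11], give a maximal inequality that replaces bounds on the Poisson equation.

Section 2 states the results, with examples in Sections 2.2–2.3 and counterexamples in Section 2.4. The proofs are in Section 3 and the Appendix.

### 1.1. Notation

The state space $(\mathsf X,\mathcal B)$ is standard Borel, with target distribution $\pi$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\pi)$, $\|\cdot\|_1$ for the norm of $L^1(\pi)$, and $\bar h=h-\pi(h)$. A $\pi$-reversible Markov kernel $K$ has Dirichlet form $\mathcal E_K(f)=\langle f,(I-K)f\rangle$. If $\mu$ is the spectral measure of $\bar h$ for $K$, we set
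$$
\|\bar h\|_{-1,K}^2=\sup_f\{2\langle \bar h,f\rangle-\mathcal E_K(f)\}=\int\frac{\mu(d\lambda)}{1-\lambda},\qquad
\sigma_K^2(h)=\int\frac{1+\lambda}{1-\lambda}\,\mu(d\lambda)=2\|\bar h\|_{-1,K}^2-\|\bar h\|^2 .
$$
Parameters lie in $\mathbb R^m$, equipped with the maximum norm $|\cdot|$. The $p$-variation of a sequence $\theta$ on an interval $I$ is
$$
V_p(\theta;I)=\sup\Big\{\Big(\sum_i|\theta_{n_{i+1}}-\theta_{n_i}|^p\Big)^{1/p}: n_0<n_1<\cdots\text{ in }I\Big\},
$$
and $V_p(\theta)=V_p(\theta;[0,\infty))$. We say that $Y_n\to Y$ *stably on* an event $\Omega_*$ if $\mathbb E[\Phi(Y_n);B]\to\mathbb E[\Phi(Y);B]$ for all bounded continuous $\Phi$ and all $B\in\mathcal F_\infty$ with $B\subset\Omega_*$.

## 2. Confidence intervals for adaptive reversible chains

Let $\Theta\subset\mathbb R^m$ be a Borel set and $\{P_\theta,\theta\in\Theta\}$ a measurable family of Markov kernels. An adaptive chain is any process $\{(X_n,\theta_n),n\ge0\}$ in $\mathsf X\times\Theta$, adapted to a filtration $(\mathcal F_n)$, such that
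$$
\mathbb P(X_{n+1}\in\cdot\mid\mathcal F_n)=P_{\theta_n}(X_n,\cdot). \tag{1}
$$
We abbreviate $\mathcal E_{P_\theta}$ and $\sigma^2_{P_\theta}$ to $\mathcal E_\theta$ and $\sigma_\theta^2$. A sequence of finite $p$-variation converges, and the results hold on the event
$$
\Omega_*=\{V_p(\theta)<\infty\text{ for some }p\in[1,2),\text{ and }\theta_\infty=\lim_n\theta_n\in\Theta\}.
$$

**A1** Each $P_\theta$ is $\pi$-reversible, and its only invariant functions in $L^2(\pi)$ are the constants.

**A2** For each $\vartheta\in\Theta$ there are a neighborhood $U$ of $\vartheta$ in $\Theta$, a constant $L$, and a $\pi$-reversible Markov kernel $Q$ such that $\mathcal E_Q\le L\mathcal E_\vartheta$ and
$$
|P_\theta(x,A)-P_{\theta'}(x,A)|\le L|\theta-\theta'|\,Q(x,A),\qquad \theta,\theta'\in U,\ A\in\mathcal B,\ x\notin A. \tag{2}
$$

**A3** The part of the measure $\mathbb P(X_n\in\cdot,\ \Omega_*)$ that is singular to $\pi$ has mass tending to zero.

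*Remark 1.* Assumption A2 is stronger than Lipschitz continuity in total variation, but it says nothing about mixing. It implies $|\mathcal E_\theta-\mathcal E_\vartheta|\le L^2|\theta-\vartheta|\mathcal E_\vartheta$ on $U$. Hence, if $\Theta$ is connected, $\sigma^2_\theta(h)$ is finite for all $\theta$ as soon as it is finite for one.

*Remark 2.* Assumption A3 holds if the law of $X_0$ is absolutely continuous with respect to $\pi$, since by (2) this property passes from $X_n$ to $X_{n+1}$. For Metropolis–Hastings kernels with positive target and proposal densities, it holds from every starting point. Indeed, the law is absolutely continuous after the first accepted move, and on $\Omega_*$ a move is eventually accepted. Similarly, for a random-scan Gibbs sampler with a positive target density, the law is absolutely continuous once every coordinate has been updated.

Some of the conclusions use the following additional assumption.

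**A4** For each $\theta$, the spectrum of $P_\theta$ does not contain $-1$.

It holds for positive kernels. These include lazy kernels, random-scan Gibbs samplers, and Gaussian random walk Metropolis (Baxendale [6], Lemma 3.1).

### 2.1. Confidence intervals for $\pi(h)$

Set $\hat\pi_n(h)=n^{-1}\sum_{k=1}^nh(X_k)$ and $W_n(t)=n^{-1/2}\sum_{k=1}^{\lfloor nt\rfloor}\bar h(X_k)$. Let $W$ be a Brownian motion independent of $\mathcal F_\infty$. The main result is the following.

**Theorem 2.1.** *Assume A1–A3.*

1. *On $\Omega_*$, $\hat\pi_n(h)\to\pi(h)$ almost surely for every $h\in L^2(\pi)$, and in probability for every $h\in L^1(\pi)$.*
2. *If $h\in L^2(\pi)$ and $\sigma_\theta^2(h)<\infty$ for all $\theta$, then $W_n\to\sigma_{\theta_\infty}(h)\,W$ in $D[0,1]$, stably on $\Omega_*$.*
3. *If A4 also holds, then $\mathbb P(X_n\in\cdot,\ \Omega_*)\to\mathbb P(\Omega_*)\,\pi$ in total variation.*

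*Proof.* See Section 3.1. ∎

The lag-window estimator with bandwidth $b$ is
$$
\hat\sigma^2_{n,b}=\frac1n\sum_{i,j=1}^n w\Big(\frac{i-j}{b}\Big)\big(h(X_i)-\hat\pi_n(h)\big)\big(h(X_j)-\hat\pi_n(h)\big).
$$

**A5** The function $w$ is even, positive definite and absolutely continuous. It vanishes outside $[-1,1]$, $w(0)=1$, and $w'$ has bounded variation.

The Bartlett and Parzen functions qualify. Following Kiefer and Vogelsang [16] and Atchadé [4], let $\alpha_i$ be the eigenvalues on $L^2[0,1]$ of the kernel
$$
\phi(s,t)=w(s-t)-v(s)-v(t)+\int_0^1v,\qquad v(t)=\int_0^1w(t-u)\,du .
$$
They are nonnegative, with sum $1-\int_0^1 v>0$. Put $\mathbf T_w=Z_0/(\sum_{i\ge1}\alpha_iZ_i^2)^{1/2}$, where the $Z_i$ are i.i.d. standard normal and independent of $\mathcal F_\infty$.

**Theorem 2.2.** *Assume A1–A3 and A5. Let $h\in L^2(\pi)$ satisfy $0<\sigma_\theta^2(h)<\infty$ for all $\theta$.*

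1. *The statistic $\sqrt n\,(\hat\pi_n(h)-\pi(h))/\hat\sigma_{n,n}$ converges to $\mathbf T_w$ stably on $\Omega_*$.*
2. *If A4 holds, $b_n\to\infty$ and $b_n/n\to0$, then $\hat\sigma^2_{n,b_n}\to\sigma^2_{\theta_\infty}(h)$ in probability on $\Omega_*$.*

*Proof.* See Section 3.2. ∎

Let $t_{1-\alpha/2}$ be the $(1-\alpha/2)$-quantile of $\mathbf T_w$. Conditionally on $\Omega_*$, the interval $\hat\pi_n(h)\pm t_{1-\alpha/2}\,\hat\sigma_{n,n}/\sqrt n$ therefore has limiting coverage $1-\alpha$. Under A4, so does the classical interval based on $\hat\sigma_{n,b_n}$ and normal quantiles.

### 2.2. Examples: Gibbs, random walk and Langevin samplers

Let $\pi$ be a positive density on $\mathbb R^d$, and consider the Metropolis–Hastings kernel with proposal
$$
x+b_\theta(x)+\Sigma_\theta^{1/2}\xi. \tag{3}
$$
We take $\theta\mapsto\Sigma_\theta$ locally Lipschitz into the positive definite matrices, and $\theta\mapsto b_\theta$ locally Lipschitz into the bounded functions with the supremum norm. This covers the Adaptive Metropolis algorithm (Haario, Saksman and Tamminen [13]) and the adaptive truncated Langevin algorithm (Atchadé [2]).

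**B1** For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that $\pi(\frac{x+y}2)\ge c_\varepsilon e^{-\varepsilon|x-y|_2^2}\min(\pi(x),\pi(y))$ for all $x,y$.

This holds if $\pi=\pi_0e^{\ell}$, where $\pi_0$ is quasi-concave and $|\ell(x)-\ell(y)|\le C(1+|x-y|_2)$. Log-concave, heavy-tailed and multimodal targets are all allowed.

**Proposition 2.3.** *Assumption A2 holds in each of the following cases.*

1. *$P_\theta=\sum_{i=1}^m\theta_iK_i$, where the $K_i$ are any $\pi$-reversible kernels on any state space, and $\theta$ is a positive probability vector.*
2. *$P_\theta$ has proposal (3) with $\xi$ multivariate Student, and $\pi$ is arbitrary.*
3. *$P_\theta$ has proposal (3) with $\xi$ standard Gaussian, and B1 holds.*

*Proof.* See Section 3.3. ∎

### 2.3. On the event $\Omega_*$

Suppose that $\theta_\infty\in\Theta$ and
$$
|\theta_{n+1}-\theta_n|=O(n^{-a}),\qquad|\theta_n-\theta_\infty|=O(n^{-b}),\qquad a\le1,\quad a+b>1 .
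$$
Then $V_p(\theta;[N,2N])^p=O(N^{1-a-b(p-1)})$. Taking $p$ close to 2 and summing over dyadic $N$ shows that $\Omega_*$ occurs. With steps of order $1/n$, any polynomial rate of convergence is therefore enough. The user can also enforce such bounds by clipping the updates, with no knowledge of $\pi$.

We do not claim that $\mathbb P(\Omega_*)=1$ for every unmodified algorithm. The next result treats the moment-matching recursion
$$
\theta_n=\theta_{n-1}+\gamma_n\big(H(X_n)-\theta_{n-1}\big),\qquad\gamma_n=(n_0+n)^{-a},\quad \tfrac12<a\le1. \tag{4}
$$

**Proposition 2.4.** *Assume A1, A2 and A4, with $\Theta$ convex. Let $H:\mathsf X\to\Theta$ have square-integrable coordinates with finite asymptotic variances, and $\pi(H)\in\Theta$. Fix $\theta_0\in\Theta$ and an absolutely continuous law for $X_0$. Then, under (4), $\mathbb P(\Omega_*,\ \theta_\infty=\pi(H))\to1$ as $n_0\to\infty$.*

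*Proof.* See Section 3.4. ∎

The proof gives finite $p$-variation for $p>1/a$, so the range $p<2$ corresponds to the Robbins–Monro range $a>1/2$. Adaptive Metropolis is the case $H(x)=(x,xx^{\mathsf T})$.

### 2.4. Sharpness of the exponent

**Theorem 2.5.** *There are adaptive mixtures of Gibbs kernels satisfying A1–A4, with $X_0\sim\pi$ and $\theta_n\to0\in\Theta\subset\mathbb R$, that have the following properties.*

1. *In the first, $V_2(\theta)$ is bounded by a constant. Yet for a bounded $h$ with finite asymptotic variance, $\sqrt n\,(\hat\pi_n(h)-\pi(h))$ is not tight.*
2. *In the second, $\mathsf X$ is countable and $V_p(\theta)<\infty$ almost surely for every $p>2$. Yet each state is visited only finitely often.*

*Proof.* See Section 3.5. ∎

## 3. Proofs

### 3.1. Proof of Theorem 2.1

The central estimate is Lemma 3.2. It yields the density bound of Lemma 3.3, which Lemma 3.4 transfers to $\Omega_*$. We assume A4 until Section 3.1.5.

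Fix $p\in[1,2)$ and a compact set $\mathcal K\subset\Theta$. Positive constants $c,C$ may depend on $p$, $\mathcal K$, the family of kernels and, later, $h$. They never depend on the adaptation rule or on the numbers $\delta$ and $M$ below.

#### 3.1.1. One step of the chain

By Remark 1, A4 and compactness, there are $L\ge1$ and $\delta_0\in(0,1/(4L)]$ with the following property. For every $\theta_*\in\mathcal K$, writing $P=P_{\theta_*}$, there is a reversible Markov kernel $Q\ge P/2$ such that $\mathcal E_Q\le L\mathcal E_P$ and (2) holds within distance $\delta_0$ of $\theta_*$. (Replace the kernel $Q$ of A2 by $(Q+P)/2$.) We may also assume that $\mathcal E_\theta\ge\mathcal E_P/2$ on that ball and that $I+P\ge cI$.

Fix $\theta_*$, write $\|\cdot\|_{-1}=\|\cdot\|_{-1,P}$, and define
$$
\Gamma(dx,dy)=\pi(dx)Q(x,dy),\qquad\nabla f(x,y)=f(y)-f(x),\qquad\operatorname{div}\Psi(x)=\int\Psi(x,y)\,Q(x,dy).
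$$
Let $\|\cdot\|_\Gamma$ be the norm of $L^2(\Gamma)$. Then
$$
c\|\nabla f\|_\Gamma^2\le\|f\|^2-\|Pf\|^2\le2\mathcal E_P(f)\le2\|\nabla f\|_\Gamma^2. \tag{5}
$$

For antisymmetric $\Psi$ we have $\langle f,\operatorname{div}\Psi\rangle=-\frac12\int\Psi\nabla f\,d\Gamma$. Thus $\|\operatorname{div}\Psi\|_{-1}\le C\|\Psi\|_\Gamma$. Conversely, by the Riesz representation theorem, every centered $h$ with $\|h\|_{-1}<\infty$ can be written as
$$
h=\operatorname{div}\Psi,\qquad\Psi\text{ antisymmetric},\quad\|\Psi\|_\Gamma\le2\|h\|_{-1}. \tag{6}
$$
Also $c\|\nabla Pf\|_\Gamma^2\le\|Pf\|^2-\|P^2f\|^2\le\|f\|^2-\|Pf\|^2$. Expanding the square therefore gives
$$
\|Pf+\operatorname{div}\Psi\|^2\le\|Pf\|^2+\|\nabla Pf\|_\Gamma\|\Psi\|_\Gamma+\|\Psi\|_\Gamma^2\le\|f\|^2+C\|\Psi\|_\Gamma^2. \tag{7}
$$

There are symmetric functions $k_\theta(x,y)$, $\theta\in\mathbb R^m$, with $k_{\theta_*}=0$ and $|k_\theta-k_{\theta'}|\le L|\theta-\theta'|$, such that off a single $\pi$-null set
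$$
P_\theta f=Pf+\operatorname{div}(k_\theta\nabla f),\qquad\theta\in\Theta,\ |\theta-\theta_*|\le\delta_0. \tag{8}
$$
To construct them, let $\theta$ range over a countable dense set containing $\theta_*$, and take the $\Gamma$-density of the symmetric measure $\mathbf 1_{x\ne y}\pi(dx)(P_\theta-P)(x,dy)$. By (2) these densities are $L$-Lipschitz in $\theta$ off a symmetric null set, on which we set them to zero. Extend them to $L$-Lipschitz functions on $\mathbb R^m$. Identity (8) extends by continuity.

For a bounded random variable $\xi\ge0$, let $\rho_n[\xi]$ be the $\pi$-density of $\mathbb E[\xi;X_n\in\cdot]$, when it exists. Suppose that $\xi$ is $\mathcal F_n$-measurable, that it vanishes unless $|\theta_n-\theta_*|\le\delta_0$, and that $\rho=\rho_n[\xi]$ is bounded. Disintegrate $\mathbb E[\xi;X_n\in dx,\theta_n\in d\theta]=\pi(dx)\nu(x,d\theta)$, and define the *flux* of $\xi$ by
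$$
F(x,y)=\int k_\theta(x,y)\{\nu(y,d\theta)-\nu(x,d\theta)\}.
$$
It is antisymmetric. By (1), (8) and the symmetry of $\Gamma$,
$$
\rho':=\rho_{n+1}[\xi]=P\rho+\operatorname{div}F. \tag{9}
$$

Fix $\beta\in(0,1]$ so small that
$$
7^{m\beta}\,2^p<4, \tag{10}
$$
and put $r=1+\beta$. This is where $p<2$ is used. For $A\ge B\ge0$ with $A>0$, we have
$$
\tfrac12(A-B)A^{r/2-1}\le A^{r/2}-B^{r/2}\le(A-B)A^{r/2-1},\qquad(A^\beta-B^\beta)A^{1-r/2}\le A^{r/2}-B^{r/2}. \tag{11}
$$
To the weight $\xi$ we attach the functions
$$
u=\rho^{r/2},\qquad\bar\rho(x,y)=\max(\rho(x),\rho(y)),\qquad G=|F|\,\bar\rho^{\,r/2-1},
$$
with $G=0$ where $\bar\rho=0$.

**Lemma 3.1.** $\ \pi(\rho'^{\,r})\le\pi(\rho^r)-c\|\nabla u\|_\Gamma^2+C\|G\|_\Gamma^2.$

*Proof.* The weighted arithmetic–geometric mean inequality gives $a^r-b^r-rb^\beta(a-b)\ge\beta(a^{r/2}-b^{r/2})^2$ for $a,b\ge0$. Take $a=\rho(y)$ and $b=P\rho(x)$, and integrate against $\pi(dx)P(x,dy)$. With (5), we get
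$$
\pi(\rho^r)-\pi((P\rho)^r)\ge\beta(\|u\|^2-\|Pu\|^2)\ge c\|\nabla u\|_\Gamma^2. \tag{12}
$$

Let $u'=\rho'^{\,r/2}$. Applying (11) to the largest and smallest of $\rho(x),\rho(y),\rho'(x),\rho'(y)$ gives
$$
|\nabla\rho'^{\,\beta}|\,\bar\rho^{\,1-r/2}\le|\nabla u|+|u'-u|(x)+|u'-u|(y).
$$
Hence, by convexity,
$$
\pi(\rho'^{\,r})-\pi((P\rho)^r)\le r\langle\rho'^{\,\beta},\operatorname{div}F\rangle\le\|G\|_\Gamma\big(\|\nabla u\|_\Gamma+2\|u'-u\|\big). \tag{13}
$$

It remains to bound $\|u'-u\|$. Fix $x$, and set $s=\rho(x)$, $t(y)=(2|\nabla\rho|+|F|)(x,y)$ and $\bar t=\int t(y)Q(x,dy)$. Since $P\le2Q$, we have $|\rho'(x)-s|\le\bar t$. Then
$$
(u'-u)^2(x)\le2\bar t^{\,2}(s+\bar t)^{r-2}\le2\int t^2(s+t)^{r-2}\,Q(x,dy)\le2\int(4|\nabla u|+G)^2\,Q(x,dy).
$$
The first inequality uses (11), the bound $\max(s,\rho'(x))\ge(s+|\rho'(x)-s|)/2$, and the monotonicity of $t\mapsto t^2(s+t)^{r-2}$. The second is Cauchy–Schwarz together with the concavity of $t\mapsto(s+t)^{2-r}$. The third uses $s+t\ge\bar\rho$ and (11).

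So $\|u'-u\|\le C(\|\nabla u\|_\Gamma+\|G\|_\Gamma)$. Insert this in (13) and absorb the cross term using (12). ∎

#### 3.1.2. Energy estimate and maximal inequality

Call a stopping time $\zeta$ *$\delta$-confining* if $|\theta_n-\theta_*|\le\delta$ and $V_p(\theta;[0,n])\le\delta$ whenever $n<\zeta$. Call it *$(\delta,M)$-admissible* if, in addition, $\mathbb P(X_n\in\cdot,\ n<\zeta)\le M\pi$ for all $n$.

**Lemma 3.2.** *There is $\delta_1\in(0,\delta_0]$ such that the following hold for every $\delta\le\delta_1$ and every $(\delta,M)$-admissible $\zeta$.*

1. *The fluxes $F_n$ of the weights $\mathbf 1_{n<\zeta}$ satisfy $\sum_n\|F_n\|_\Gamma^2\le C\delta^2M$.*
2. *Let $\Psi_n$ be deterministic antisymmetric functions, and let either $\chi_\theta\equiv1$ or $\chi_\theta=k_\theta/(L\delta)$. Put $f_n=\mathbf 1_{n<\zeta}\operatorname{div}(\chi_{\theta_n}\Psi_n)(X_n)$. Then, for $t>0$,*
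$$
\mathbb P\Big(\sup_n\Big|\sum_{k=0}^nf_k\Big|>t\Big)\le\frac Ct\Big(M\sum_n\|\Psi_n\|_\Gamma^2\Big)^{1/2}. \tag{14}
$$

*Proof.* Let $s^2=M\sum_n\|\Psi_n\|_\Gamma^2$, and suppose first that $s\le1$ and $|\Psi_n|\le1/2$. Then $|f_n|\le1/2$. Define
$$
S_n=\sum_{k=0}^nf_k,\qquad\eta_n=\prod_{k=0}^n(1-f_k)^{-1},\qquad S_{-1}=0,\quad\eta_{-1}=1,
$$
so that $\eta_n-\eta_{n-1}=\eta_nf_n$ and $\eta_n\ge e^{S_n}$. Fix $T<\infty$. Let $\tau$ be the minimum of $T$, $\zeta$, and the first $n$ such that $|S_{n-1}|>1$ or $\sum_{k<n}f_k^2>1$. Since $-\log(1-f)\le f+f^2$ for $|f|\le1/2$, we have $\eta_n\le16$ for $n<\tau$.

*Step 1: discretizing the parameter.* Let $\varepsilon_j=2^{-j}\delta$ and $c_n^0=\theta_*$. For $j\ge1$, let $c_0^j$ be a point of the grid $\theta_*+\varepsilon_j\mathbb Z^m$ nearest to $\theta_0$. Keep $c^j_n=c^j_{n-1}$ if $|\theta_n-c^j_{n-1}|\le\varepsilon_j$. Otherwise reset $c_n^j$ to a grid point nearest to $\theta_n$.

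From one reset to the next, $\theta$ moves by more than $\varepsilon_j/2$. Thus $c^j$ changes at most $2^{(j+1)p}$ times before $\zeta$, and the label $Z_n^j=(c_n^0,\dots,c_n^j)$ changes at most $C2^{jp}$ times. Since $|c^j_n-c_n^{j-1}|\le3\varepsilon_j$, the possible labels form a tree in which each node has at most $7^m$ children. Write $c(z)$ for the last entry of a node $z$.

For $z$ at level $j$, put $\xi_{n,z}=\eta_n\mathbf 1\{n<\tau,\ Z_n^j=z\}$. Let $\rho_{n,z},\nu_{n,z},F_{n,z},u_{n,z},G_{n,z}$ be the objects attached to this weight. At each level, $\sum_z\rho_{n,z}\le16M$. Define
$$
\mathcal D_j=\sum_{n<T}\sum_{z\text{ at level }j}\|\nabla u_{n,z}\|_\Gamma^2,\qquad\mathcal G_j=\sum_{n<T}\sum_{z\text{ at level }j}\|G_{n,z}\|_\Gamma^2,\qquad\Lambda=\sup_j2^{-jp/2}\mathcal D_j^{1/2}.
$$
Since $\mathcal D_j\le4T(16M)^r$, the number $\Lambda$ is finite.

*Step 2: chaining.* Fix $n$ and drop it from the notation. For $z$ at level $j$, let $\mathcal Z_l(z)$ be its descendants at level $l$. The sum $\sum_{z'\in\mathcal Z_l(z)}k_{c(z')}\nabla\rho_{z'}$ differs from $F_z$ by at most $2L\varepsilon_l\bar\rho_z$. Telescoping in $l$, and using $|k_{c(z)}|\le2L\delta$, we obtain
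$$
|F_z|\le C\delta\sum_{l\ge j}2^{-(l-j)}\sum_{z'\in\mathcal Z_l(z)}|\nabla\rho_{z'}| .
$$
By (11), $|\nabla\rho_{z'}|\le2|\nabla u_{z'}|\,\bar\rho_{z'}^{(1-\beta)/2}$. By Hölder's inequality, $\sum_{z'}\bar\rho_{z'}^{1-\beta}\le7^{m\beta(l-j)}(2\bar\rho_z)^{1-\beta}$. Cauchy–Schwarz now gives
$$
G_z\le C\delta\sum_{l\ge j}\big(7^{m\beta/2}/2\big)^{l-j}\Big(\sum_{z'\in\mathcal Z_l(z)}|\nabla u_{z'}|^2\Big)^{1/2}.
$$
By Minkowski's inequality and (10),
$$
\mathcal G_j^{1/2}\le C\delta\sum_{l\ge j}\big(7^{m\beta/2}/2\big)^{l-j}\mathcal D_l^{1/2}\le C\delta\,2^{jp/2}\Lambda. \tag{15}
$$

*Step 3: energy balance at level $j$.* Put $\xi_{-1,z}=0$, and count time $0$ as a change of label. By convexity,
$$
\pi(\rho_{n,z}^r)-\pi(\rho_n[\xi_{n-1,z}]^r)\le r\,\mathbb E\big[\rho_{n,z}(X_n)^\beta(\xi_{n,z}-\xi_{n-1,z})\big]. \tag{16}
$$
Moreover,
$$
\xi_{n,z}-\xi_{n-1,z}\le\xi_{n,z}f_n+16\cdot\mathbf 1\{n<\tau,\ Z_n^j=z\ne Z_{n-1}^j\}.
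$$
Summed over $n$ and $z$, the indicators contribute at most $CM^\beta2^{jp}$ to (16).

For the other term, drop the indices $n,z$ and let $\alpha(x,y)=\int\chi_\theta(x,y)\,\nu(x,d\theta)$. Then $|\alpha(x,y)|\le\rho(x)$, and
$$
\alpha(y,x)-\alpha(x,y)\ \text{ equals }\ \nabla\rho\ \text{ or }\ F/(L\delta), \tag{17}
$$
according to the choice of $\chi$. By antisymmetry and (11),
$$
\begin{aligned}
\mathbb E[\rho(X_n)^\beta\xi f_n]&=\frac12\int\Psi_n(x,y)\{\rho(x)^\beta\alpha(x,y)-\rho(y)^\beta\alpha(y,x)\}\,d\Gamma\\
&\le C\int|\Psi_n|\,\bar\rho^{\,r/2}\big(|\nabla u|+G/\delta\big)\,d\Gamma .
\end{aligned}
$$
Since $\sum_z\bar\rho_{n,z}^{\,r}\le(32M)^r$, the sum of these terms over $n,z$ is at most $CM^{\beta/2}s(\mathcal D_j^{1/2}+\mathcal G_j^{1/2}/\delta)$.

Now add (16) to the inequality of Lemma 3.1 for $\xi_{n,z}$, and sum over $n<T$ and $z$. The $r$th moments telescope, leaving
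$$
\mathcal D_j\le CM^\beta2^{jp}+C\mathcal G_j+CM^{\beta/2}s\big(\mathcal D_j^{1/2}+\mathcal G_j^{1/2}/\delta\big).
$$
With (15), this gives $\Lambda^2\le CM^\beta+C\delta^2\Lambda^2+CM^{\beta/2}\Lambda$. For $\delta_1$ small enough, it follows that $\Lambda^2\le CM^\beta$.

*Step 4: conclusion.* Level $0$ has a single node. Its densities and fluxes satisfy, by (11) and (15),
$$
\sum_{n<T}\|\nabla\rho_n\|_\Gamma^2\le CM^{1-\beta}\mathcal D_0\le CM,\qquad\sum_{n<T}\|F_n\|_\Gamma^2\le CM^{1-\beta}\mathcal G_0\le C\delta^2M. \tag{18}
$$
Taking $\Psi_n=0$ and $T\to\infty$ proves part 1.

In general, antisymmetry, (17) and (18) give
$$
\mathbb Ee^{S_{\tau-1}}-1\le\mathbb E\eta_{\tau-1}-1=\sum_{n<T}\mathbb E[\eta_nf_n;\,n<\tau]\le Cs .
$$
Replacing $\Psi_n$ by $-\Psi_n$ leaves $\tau$ unchanged. So $\mathbb E\cosh S_{\tau-1}-1\le Cs$, and hence $\mathbb P(|S_{\tau-1}|>1)\le Cs$. Admissibility gives $\mathbb P(\sum_kf_k^2>1)\le s^2$. Off this last event, $\max_{n<T}|S_n|>1$ implies $|S_{\tau-1}|>1$. Letting $T\to\infty$, we find $\mathbb P(\sup_n|S_n|>1)\le Cs$.

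For unbounded $\Psi_n$, the parts $\Psi_n\mathbf 1_{|\Psi_n|>1/2}$ contribute at most $2s^2$ to $\mathbb E\sum_n|f_n|$. Thus $\mathbb P(\sup_n|S_n|>2)\le Cs$ for $s\le1$, and this bound is trivial for $s>1$. Scaling gives (14). ∎

#### 3.1.3. A density bound at all times

From now on $\delta\le\delta_1$. We may enlarge the filtration with independent uniform variables, since this preserves (1).

**Lemma 3.3.** *Let $\zeta$ be $\delta$-confining, with $\mathbb P(X_0\in\cdot,\ \zeta>0)\le M\pi$. There is a $(\delta,2M)$-admissible time $\zeta'\le\zeta$ such that*
$$
\mathbb P(\zeta'<\zeta)\le C\delta^2\qquad\text{and}\qquad\rho_n[\mathbf 1_{n<\zeta'}]\to\mathbb P(\zeta'=\infty)\ \text{ in }L^1(\pi).
$$

*Proof.* We construct $\zeta'$ inductively, starting from $\{\zeta'>0\}=\{\zeta>0\}$. Let $\rho_n$ and $F_n$ be the density and flux of $\mathbf 1_{n<\zeta'}$. By (9), the density $\tilde\rho_{n+1}$ of $X_{n+1}$ on $\{\zeta'>n,\ \zeta>n+1\}$ is at most $P\rho_n+\operatorname{div}F_n$. On that event, let the chain survive time $n+1$ with probability $\min(1,2M/\tilde\rho_{n+1}(X_{n+1}))$. Then $\rho_{n+1}=\min(\tilde\rho_{n+1},2M)$, so $\zeta'$ is $(\delta,2M)$-admissible.

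Put $v_n=(\rho_n-M)_+$, so that $v_0=0$. By (7),
$$
\|v_{n+1}\|^2+2M\|\tilde\rho_{n+1}-\rho_{n+1}\|_1\le\|(\tilde\rho_{n+1}-M)_+\|^2\le\|Pv_n+\operatorname{div}F_n\|^2\le\|v_n\|^2+C\|F_n\|_\Gamma^2 .
$$
Summing over $n$ and applying Lemma 3.2 gives $2M\,\mathbb P(\zeta'<\zeta)\le C\delta^2M$. The factor $M$ cancels.

For the convergence, write $\rho_{n+1}=P\rho_n+\operatorname{div}F_n-\kappa_n$, where $\kappa_n\ge0$ and $\sum_n\|\kappa_n\|_1\le1$. Iterating (7) to bound the contribution of the fluxes, we get, for $n\ge k$,
$$
\|\rho_n-P^{n-k}\rho_k\|_1\le\Big(C\sum_{i\ge k}\|F_i\|_\Gamma^2\Big)^{1/2}+\sum_{i\ge k}\|\kappa_i\|_1 .
$$
By A1 and A4, $P^{n-k}\rho_k\to\mathbb P(\zeta'>k)$ in $L^2(\pi)$. Let $n\to\infty$ and then $k\to\infty$. ∎

**Lemma 3.4.** *Let $B\subset\Omega_*$ be an event in $\mathcal F_\infty$ of positive probability on which $V_p(\theta)<\infty$ and $|\theta_\infty-\theta_*|\le\delta/2$. There are $N$ and $E\in\mathcal F_N$, with $\mathbb P(B\triangle E)\le3\delta^2\mathbb P(B)$, such that the following holds under $\mathbb P(\cdot\mid E)$. The chain shifted by $N$ has a $(\delta,4)$-admissible time $\zeta$ that is finite with probability at most $C\delta^2$, and $\rho_n[\mathbf 1_{n<\zeta}]$ converges in $L^1(\pi)$ to a constant.*

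*Proof.* Put $\varepsilon=\delta^2\mathbb P(B)$. Given $N_0$, let $\zeta_0$ be the first $n\ge N_0$ at which $|\theta_n-\theta_*|>\delta$ or $V_p(\theta;[N_0,n])>\delta$. By superadditivity of $V_p^p$, we have $V_p(\theta;[N_0,\infty))\to0$ on $B$. For large $N_0$ we therefore have:

- $\mathbb P(B,\ \zeta_0<\infty)\le\varepsilon$;
- $\mathbb P(B\triangle E_0)\le\varepsilon$ for some $E_0\in\mathcal F_{N_0}$;
- $\mathbb P(B,\ X_{N_0}\in A_0)\le\varepsilon$, by A3, where the $\pi$-null set $A_0$ carries the singular part of the law of $X_{N_0}$.

Let $\varphi$ be the density of the absolutely continuous part of that law. Take $E=E_0\cap\{X_{N_0}\notin A_0,\ \varphi(X_{N_0})\le K\}$, with $K$ so large that $\mathbb P(B\triangle E)\le3\varepsilon$. Given $E$, the variable $X_{N_0}$ has a bounded density, and $\zeta_0$ is finite with probability at most $C\delta^2$.

Lemma 3.3 gives a time $\zeta_1\le\zeta_0$, finite with conditional probability at most $C\delta^2$, whose densities $\rho_n$ converge to a constant at most 1. Choose $N\ge N_0$ with $\pi(\rho_N\mathbf 1_{\rho_N>2})\le\delta^2$. Stop the shifted chain at once if $\zeta_1\le N$ or $\rho_N(X_N)>2$, and otherwise at $\zeta_1-N$. Now apply Lemma 3.3 again, with $M=2$. ∎

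#### 3.1.4. Proof of the theorem under A4

Up to a null set, $\Omega_*$ is an increasing union of events $\{V_p(\theta)<\infty,\ \theta_\infty\in\mathcal K\}$. It is thus enough to work on a subevent of one of them. Given $\delta$, split that subevent into finitely many pieces of the kind in Lemma 3.4.

We prove each assertion on each piece with an asymptotic error at most $C\sqrt\delta$ times the probability of the piece. Summing and letting $\delta\to0$ then finishes the proof. The first $N$ terms affect none of the assertions. So we may condition on $E$, take $N=0$, and assume that
$$
\zeta\text{ is }(\delta,4)\text{-admissible},\qquad\mathbb P(\zeta<\infty)\le C\delta^2. \tag{19}
$$
Part 3 is then immediate from the convergence of the densities.

*Part 1.* Applying (14) to tails shows that $\sum_nf_n$ converges almost surely whenever $\sum_n\|\Psi_n\|_\Gamma^2<\infty$. Let $h\in L^2(\pi)$ be centered, with spectral measure $\mu$ for $P$, and put $h_n=P^nh$. Since $|1-\lambda^n|\le\min(2,n(1-\lambda))$,
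$$
\sum_{n\ge1}\frac{\|h-h_n\|_{-1}^2}{n^2}=\int\sum_{n\ge1}\frac{(1-\lambda^n)^2}{n^2(1-\lambda)}\,\mu(d\lambda)<\infty .
$$
By (6) and Kronecker's lemma, $n^{-1}\sum_{k\le n}(h-h_k)(X_k)\to0$ almost surely on $\{\zeta=\infty\}$.

Next, for $n<\zeta$, identity (8) gives
$$
\begin{aligned}
h_{n+1}(X_{n+1})-h_n(X_n)={}&\{h_{n+1}(X_{n+1})-P_{\theta_n}h_{n+1}(X_n)\}\\
&+\operatorname{div}(k_{\theta_n}\nabla h_{n+1})(X_n)+(h_{n+2}-h_n)(X_n).
\end{aligned}
$$
Both $\|\nabla h_n\|_\Gamma^2$ and $\|h_{n+2}-h_n\|_{-1}^2$ are at most $C(\|h_n\|^2-\|h_{n+1}\|^2)$, which is summable. The first term, multiplied by $\mathbf 1_{n<\zeta}$, is a martingale difference with second moment at most $C\|\nabla h_{n+1}\|_\Gamma^2$. Hence all three series converge, and $h_n(X_n)$ converges almost surely on $\{\zeta=\infty\}$. The limit is zero, since $\mathbb E[h_n(X_n)^2;n<\zeta]\le4\|h_n\|^2\to0$.

This proves the strong law. The weak law in $L^1(\pi)$ follows by truncation and (19).

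*Part 2.* Let $h$ be centered. By Remark 1, $\|h\|_{-1}$ is bounded uniformly in $\theta_*\in\mathcal K$. By spectral truncation and the density of bounded functions in $L^2(\pi)$, there is a bounded $g$ with $\|h-(I-P)g\|_{-1}\le\delta$. Then $\|\nabla g\|_\Gamma\le C$, and $h-(I-P)g=\operatorname{div}\Psi$ with $\|\Psi\|_\Gamma\le2\delta$. Define
$$
\Delta_{k+1}=\mathbf 1_{k<\zeta}\{g(X_{k+1})-P_{\theta_k}g(X_k)\},\qquad R_k=\mathbf 1_{k<\zeta}\operatorname{div}(\Psi+k_{\theta_k}\nabla g)(X_k).
$$
On $\{\zeta=\infty\}$, identity (8) gives
$$
h(X_k)=\Delta_{k+1}+\{g(X_k)-g(X_{k+1})\}+R_k. \tag{20}
$$
By (14), used once with each choice of $\chi$, we have for all deterministic reals $c_k$
$$
\mathbb P\Big(\sup_n\Big|\sum_{k\le n}c_kR_k\Big|>t\Big)\le\frac{C\delta}t\Big(\sum_kc_k^2\Big)^{1/2}. \tag{21}
$$

Before $\zeta$, the conditional variance of $\Delta_{k+1}$ is $v_{\theta_k}(X_k)$, where $v_\theta=P_\theta g^2-(P_\theta g)^2$. By (2), $\theta\mapsto v_\theta$ is Lipschitz in the supremum norm. Also $\theta_k$ converges on $\{\zeta=\infty\}$. Applying part 1 to $v_\theta$ for a countable dense set of $\theta$, we get
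$$
\frac1n\sum_{k<n}\mathbb E(\Delta_{k+1}^2\mid\mathcal F_k)\to\bar v:=\mathbf 1_{\zeta=\infty}\lim_k\pi(v_{\theta_k})\qquad\text{almost surely.} \tag{22}
$$

Now $\pi(v_\theta)=\|g\|^2-\|P_\theta g\|^2=\sigma_\theta^2((I-P_\theta)g)$. For $|\theta-\theta_*|\le\delta$, the seminorm $\sigma_\theta$ is at most $2\|\cdot\|_{-1}$ on centered functions, and
$$
\|h-(I-P_\theta)g\|_{-1}=\|\operatorname{div}(\Psi+k_\theta\nabla g)\|_{-1}\le C\delta .
$$
Therefore
$$
|\bar v^{1/2}-\sigma_{\theta_\infty}(h)|\le C\delta\qquad\text{on }\Omega_*\cap\{\zeta=\infty\}. \tag{23}
$$

By (22) and Theorem A.1, $n^{-1/2}\sum_{k\le nt}\Delta_k$ converges weakly to $\bar v^{1/2}W$. Let $\Phi$ be a 1-Lipschitz function on $D[0,1]$ with $|\Phi|\le1$. Using (19), (20), and (21) with $t=\sqrt{\delta n}$, we obtain
$$
\limsup_n|\mathbb E\Phi(W_n)-\mathbb E\Phi(\bar v^{1/2}W)|\le C\sqrt\delta .
$$
Together with (23), this is the required bound on the piece.

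#### 3.1.5. Removing A4 from parts 1 and 2

Let $\omega_0,\omega_1,\dots$ be i.i.d. geometric on $\{1,2,\dots\}$, with mean 2 and variance 2, independent of $\mathcal F_\infty$. Repeat each pair $(X_k,\theta_k)$ exactly $\omega_k$ times. The result is an adaptive chain for the kernels $(I+P_\theta)/2$, which satisfies A1–A4. It has the same $\Omega_*$ and $\theta_\infty$, and its asymptotic variances are $2\sigma_\theta^2(h)+\|\bar h\|^2$. We work on $\Omega_*$.

For $h\in L^2(\pi)$, the strong law for the new chain gives $n^{-1}\sum_{k\le n}\omega_kh(X_k)\to2\pi(h)$ almost surely, and likewise for $|h|$. Hence $\sum_{k\le n}|h(X_k)|=O(n)$ and $h(X_n)=o(n)$, so $n^{-2}\sum_{k\le n}h(X_k)^2\to0$. Conditionally on $\mathcal F_\infty$, it follows that $n^{-1}\sum_{k\le n}(\omega_k-2)h(X_k)\to0$ in probability. The averages $\hat\pi_n(h)$ are deterministic under this conditioning, so they converge to $\pi(h)$ almost surely. The weak law in $L^1(\pi)$ follows by truncation, since $\omega_k\ge1$ allows us to bound the remainder using the new chain.

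For part 2, put
$$
U_n(t)=n^{-1/2}\sum_{1\le k\le nt}\omega_k\bar h(X_k),\qquad Y_n=U_n-2W_n .
$$
By the result for the new chain and a time change, $U_n$ converges stably to $(4\sigma^2_{\theta_\infty}(h)+2\|\bar h\|^2)^{1/2}W$. The weak law gives $n^{-1}\sum_{k\le nt}\bar h(X_k)^2\to t\|\bar h\|^2$ in probability, uniformly in $t\le1$. By the invariance principle for independent summands, the conditional law of $Y_n$ given $\mathcal F_\infty$ then converges in probability to that of $\sqrt2\|\bar h\|W$.

Thus $W_n=(U_n-Y_n)/2$ is tight with continuous limits. For $B\subset\Omega_*$ and any finite linear combination $\ell$ of evaluations,
$$
\mathbb E[e^{i\ell(U_n)};B]=\mathbb E[e^{2i\ell(W_n)};B]\;\mathbb Ee^{i\sqrt2\|\bar h\|\ell(W)}+o(1).
$$
Dividing by the nonzero Gaussian factor identifies the limit of $W_n$ as $\sigma_{\theta_\infty}(h)W$. ∎

### 3.2. Proof of Theorem 2.2

By A5, $w''$ is a finite signed measure, and
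$$
d_b(l):=w\Big(\frac{l+1}b\Big)-2w\Big(\frac lb\Big)+w\Big(\frac{l-1}b\Big)=\frac1b\int(1-|bu-l|)_+\,w''(du).
$$
For a finitely supported sequence $y$, summation by parts gives
$$
\sum_{i,j}w\Big(\frac{i-j}b\Big)(y_i-y_{i-1})(y_j-y_{j-1})=-\sum_{i,j}d_b(i-j)\,y_iy_j. \tag{24}
$$

*Part 1.* Apply (24) with $b=n$ to $y_i=W_n(i/n)-(i/n)W_n(1)$ for $0\le i\le n$, and $y_i=0$ otherwise. The measures $\sum_lnd_n(l)\delta_{l/n}$ have bounded total variation and converge weakly to $w''$. By Theorem 2.1 and the extended continuous mapping theorem, $(W_n(1),\hat\sigma_{n,n}^2)$ converges stably to $(\sigma_{\theta_\infty}(h)W(1),\ \sigma^2_{\theta_\infty}(h)\,\Xi)$, where
$$
\Xi=-\int w''(du)\int W^\circ(t)W^\circ(t+u)\,dt .
$$
Here $W^\circ$ is the Brownian bridge of $W$, extended by zero. It is independent of $W(1)$.

To identify $\Xi$, apply the same argument to i.i.d. standard normal observations. The estimator is then $n^{-1}\sum_{i,j}\phi_n(i,j)Z_iZ_j$, with $\phi_n(i,j)-\phi(i/n,j/n)\to0$ uniformly. The associated positive operators converge to $\phi$ in Hilbert–Schmidt norm, and their traces converge. So $\Xi$ has the law of $\sum_i\alpha_iZ_i^2$, which is almost surely positive. The factor $\sigma_{\theta_\infty}(h)$ cancels in the ratio, and part 1 follows.

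For part 2 we use a standard randomization.

**Lemma 3.5.** *Let $Y$ be a random vector with $\mathbb P(|c\cdot Y|>t)\le K|c|_2/t$ for all deterministic $c$ and $t>0$. For every positive semidefinite $\Sigma$, we have $\mathbb P(Y^{\mathsf T}\Sigma Y>t^2)\le4K(\operatorname{tr}\Sigma)^{1/2}/t$.*

*Proof.* Take $c\sim\mathbf N(0,\Sigma)$ independent of $Y$. On $\{Y^{\mathsf T}\Sigma Y>t^2\}$ we have $\mathbb P(|c\cdot Y|>t\mid Y)\ge1/4$. Conditioning on $c$ instead gives $\mathbb P(|c\cdot Y|>t)\le K\,\mathbb E|c|_2/t$. ∎

*Part 2.* We again work under (19), with $h$ centered. By positive definiteness,
$$
\mathcal N(y)=\Big(\frac1n\sum_{i,j=1}^nw\Big(\frac{i-j}{b_n}\Big)y_iy_j\Big)^{1/2}
$$
is a seminorm. We treat separately the centering and the three terms of (20).

- The constant vector $\hat\pi_n(h)$ has $\mathcal N^2\le Cb_n\hat\pi_n(h)^2$, which is $O_p(b_n/n)$ on $\{\zeta=\infty\}$.
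- By (24), the vector $(g(X_k)-g(X_{k+1}))_k$ has $\mathcal N^2=O(1/b_n+1/n)$.
- By (21) and Lemma 3.5, $\mathbb P(\mathcal N(R)>\sqrt\delta)\le C\sqrt\delta$.
- The off-diagonal part of $\mathcal N(\Delta)^2$ is a sum of martingale differences with variance $O(b_n/n)$, because $\Delta$ is bounded. The diagonal part converges to $\bar v$, by (22).

With (23), these bounds show that $|\hat\sigma_{n,b_n}-\sigma_{\theta_\infty}(h)|\le C\sqrt\delta$ outside an event of limiting probability at most $C\sqrt\delta$. Sum over the pieces and let $\delta\to0$. ∎

### 3.3. Proof of Proposition 2.3

In case 1 take $Q=P_\vartheta$, and note that $\sum_iK_i\le P_\vartheta/\min_i\vartheta_i$.

In the other cases, let $q_\theta$ be the proposal density. Off the diagonal, $\pi(dx)P_\theta(x,dy)$ has Lebesgue density
$$
c_\theta(x,y)=\min\{\pi(x)q_\theta(x,y),\ \pi(y)q_\theta(y,x)\}.
$$
In case 2, $\log q_\theta(x,y)$ is locally Lipschitz in $\theta$, uniformly in $(x,y)$. The same is then true of $\log c_\theta$, and $Q=P_\vartheta$ works again.

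In case 3, put $e_a(x,y)=\min(\pi(x),\pi(y))\,e^{-a|x-y|_2^2}$. Near $\vartheta$, there are $0<a<A$ such that $c\,e_A\le c_\theta\le Ce_{2a}$. Moreover $\log c_\theta$ has Lipschitz constant at most $C(1+|x-y|_2^2)$ in $\theta$. Hence $|c_\theta-c_{\theta'}|\le C|\theta-\theta'|\,e_a$. So (2) holds with $Q$ the random walk Metropolis kernel whose proposal is proportional to $e^{-a|x-y|_2^2}$.

It remains to compare the forms $\mathcal E^{a}(f)=\iint(f(x)-f(y))^2e_a(x,y)\,dx\,dy$. Let $z=(x+y)/2$. Condition B1 with $\varepsilon=a/2$ gives
$$
e_a(x,y)\le C\min\{e_{2a}(x,z),\ e_{2a}(z,y)\}.
$$
Writing $f(x)-f(y)=(f(x)-f(z))+(f(z)-f(y))$ and changing variables, we get $\mathcal E^a\le C\mathcal E^{2a}$. Finitely many iterations give $\mathcal E_Q\le C\mathcal E^A\le C\mathcal E_\vartheta$. ∎

### 3.4. Proof of Proposition 2.4

Fix $p\in(1/a,2)$. Write $\theta_n=\bar\theta_n+e_n$, where
$$
\bar\theta_n=\pi(H)+\prod_{k=1}^n(1-\gamma_k)\,(\theta_0-\pi(H))
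$$
moves monotonically along the segment $\mathcal K$ from $\theta_0$ to $\pi(H)$. Put $S_n=\sum_{k=1}^n\gamma_k\bar H(X_k)$.

The sequence $y_n=S_n-e_n$ satisfies $y_n=(1-\gamma_n)y_{n-1}+\gamma_nS_{n-1}$. It is therefore an average of the paths $n\mapsto S_{\kappa(n)}$, where $\kappa(0)=0$ and $\kappa(n)$ equals $n-1$ with probability $\gamma_n$ and $\kappa(n-1)$ otherwise. Since $\kappa$ is nondecreasing and tends to infinity,
$$
V_p(e;[0,n])\le2V_p(S;[0,n]),\qquad\text{and }e_n\to0\text{ if }S_n\text{ converges.}
$$

Given $\delta\le\delta_1$, choose $M$ such that the density of $X_0$ exceeds $M$ at $X_0$ with probability at most $\delta$. Set $\zeta=0$ on that event. Otherwise let $\zeta$ be the first $n$ with $V_p(S;[0,n])>\delta/4$. It suffices to prove that $\limsup_{n_0}\mathbb P(\zeta<\infty)\le C\delta$.

For large $n_0$ there are deterministic times $0=t_0<\dots<t_I=\infty$, with $I\le C/\delta$, such that $\bar\theta$ travels at most $\delta/2$ on each $[t_i,t_{i+1}]$. On that interval, $\zeta$ is $\delta$-confining around $\bar\theta_{t_i}$. Apply Lemma 3.3 to the intervals in turn. We obtain $\zeta'\le\zeta$ with $\mathbb P(\zeta'<\zeta)\le CI\delta^2\le C\delta$, and with densities at most $2^IM$ before $\zeta'$.

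In the rest of the proof, $C'$ may depend on $\delta$ but not on $n_0$. By (9), the density of $X_k$ on $\{k\le\zeta'\}$ is at most $C'$ for $k\ge1$. Hence, for deterministic $c_k$,
$$
\mathbb P\Big(\Big|\sum_{k=1}^{n\wedge\zeta'}c_k\bar H(X_k)\Big|>t\Big)\le C'|c|_2/t .
$$
Indeed, the terms before $\zeta'$ are controlled by (6) and (14) on each interval, and the term at $\zeta'$ by its second moment.

Let $S'=S_{\cdot\wedge\zeta'}$, $N=2^\ell$ and $J=\{n\ge0:N\le n_0+n\le2N\}$. For each of the $\ell+1$ dyadic partitions of $J$, consider the root sum of squared increments of $S'$. By Lemma 3.5, it exceeds $t$ with probability at most $C'N^{1/2-a}/t$. Every subinterval is a union of at most two dyadic intervals of each size, so $V_2(S';J)$ is at most twice the sum of these $\ell+1$ quantities. Also $\mathbb EV_1(S';J)\le C'N^{1-a}$.

Fix $0<\varepsilon<a-1/p$. Outside an event of probability $C'\ell^2N^{-\varepsilon}$, we have $V_1\le N^{1-a+\varepsilon}$ and $V_2\le N^{1/2-a+\varepsilon}$ on $J$. Hölder's inequality then gives
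$$
V_p(S';J)^p\le V_1(S';J)^{2-p}\,V_2(S';J)^{2(p-1)}\le N^{1-p(a-\varepsilon)} .
$$
Summing over $\ell\ge\lfloor\log_2n_0\rfloor$ shows that $V_p(S')\to0$ in probability as $n_0\to\infty$. So $\mathbb P(0<\zeta=\zeta'<\infty)\to0$, and the claim follows. ∎

### 3.5. Proof of Theorem 2.5

In both examples $\Theta=(-\frac12,\frac12)$. The kernels are positive and ergodic, and A2 follows from Proposition 2.3.

*Part 1.* Let $\pi$ be the uniform product measure on $\{-1,1\}^{\mathbb N}$. Let $K$ resample coordinate $j\ge1$ with probability $q_j=3\cdot4^{-j}$, and put $P_\theta=(\frac12+\theta)I+(\frac12-\theta)K$. Take
$$
h(x)=\sum_jh_jx_j,\qquad h_j=2^{-j}/j .
$$
Since $(I-K)x_j=q_jx_j$ and $\sum_jh_j^2/q_j<\infty$, the asymptotic variance is finite. Write $h^J=\sum_{j\le J}h_jx_j$. With $X_k=X_0$ for $k<0$, define
$$
Y_k^J=\sum_{j\le J}2^{-j}\sum_{l=0}^{4^j-1}X_{k-l,j}.
$$
Uniformly in $J$,
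$$
|Y_k^J-Y_{k'}^J|\le2\sum_j\min(2^j,\,2^{-j}|k-k'|)\le C|k-k'|^{1/2}.
$$

On consecutive windows $[n_{i-1},n_i)$ of lengths $N_i$, set $\theta_k=2^{-i}N_i^{-1/2}Y_k^{J_i}$. Here $J_i$ is increasing and $N_i\ge\max(n_{i-1},4^{J_i+2})$. On window $i$ we have $|\theta_k|\le2^{-i-1}$, and the 2-variation is at most $C2^{-i}$. So $\theta_k\to0$ and $V_2(\theta)\le C$.

Let $J=J_i$ and $g=\sum_{j\le J}h_jx_j/q_j$, so that $(I-P_\theta)g=(\frac12-\theta)h^J$. Then
$$
\frac12\sum_{k<n}h^J(X_k)=\sum_{k<n}\theta_kh^J(X_k)+\mathsf M_n+g(X_0)-g(X_n), \tag{25}
$$
where $\mathsf M$ is a martingale with $\mathbb E\mathsf M_n^2\le4n\sum_jh_j^2/q_j$.

During window $i$, the last $4^J$ values of the first $J$ coordinates form a finite Markov chain. As $N_i\to\infty$, its transition matrix tends to the one for $\theta=0$, which has a single recurrent class. The Poisson equation for that limit shows that the window average of $Y_k^Jh^J(X_k)$ converges in probability to the stationary mean
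$$
\kappa_J=\sum_{j\le J}2^{-j}h_j\sum_{l<4^j}(1-q_j/2)^l\ge\frac17\sum_{j\le J}\frac1j .
$$

Choose $J_i$ with $2^{-i}\kappa_{J_i}\ge i$, and then $N_i$ large enough. By (25), $n_i^{-1/2}\sum_{k<n_i}h^{J_i}(X_k)\to\infty$ in probability. Reversing the signs of all coordinates beyond $J_i$ preserves the law of the chain before time $n_i$. Hence, for every $t$,
$$
\liminf_i\ \mathbb P\Big(\sum_{k<n_i}h(X_k)>t\sqrt{n_i}\Big)\ge\frac12 .
$$

*Part 2.* This is a state-dependent variant of the example in [19]. Let $\pi(k)\propto k^{-2}$ on $\{3,4,\dots\}$. Let $K_0$ resample from $\pi$ within the pairs $\{2i,2i+1\}$, and $K_1$ within the pairs $\{2i-1,2i\}$. Put
$$
P_\theta=(\tfrac12+\theta)K_0+(\tfrac12-\theta)K_1,\qquad\theta_n=(-1)^{X_n}/X_n .
$$
Then $(X_n)$ is a birth-and-death chain. At $k$, it selects the upper pair with probability $\frac12+\frac1k$ and the lower pair with probability $\frac12-\frac1k$. Its reversible measure $\mu$ satisfies
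$$
\frac{\mu(k+1)}{\mu(k)}=\frac{\pi(k+1)}{\pi(k)}\cdot\frac{(k+1)(k+2)}{k(k-1)} .
$$
Thus $\mu(k)$ and the conductance of $\{k,k+1\}$ are both of order $k^2$. The chain is transient, and the expected number of visits to $k$ is at most $Ck^2\sum_{l\ge k}l^{-2}\le Ck$. For $p>2$,
$$
\mathbb EV_p(\theta)^p\le2^p\,\mathbb E\sum_n|\theta_n|^p\le C\sum_kk^{1-p}<\infty. \qquad∎
$$

## Appendix: a martingale invariance principle

We used the following standard fact.

**Theorem A.1.** *Let $(\Delta_k)$ be uniformly bounded martingale differences such that $n^{-1}\sum_{k\le n}\mathbb E(\Delta_k^2\mid\mathcal F_{k-1})$ converges almost surely to a random variable $\bar v$. Then $n^{-1/2}\sum_{k\le nt}\Delta_k$ converges weakly in $D[0,1]$ to $\bar v^{1/2}W$, with $W$ independent of $\bar v$.*

The finite-dimensional distributions converge by Hall and Heyde [14], Corollary 3.1, applied to sums weighted by step functions. Tightness follows from the Burkholder bound $\mathbb E|\sum_{i<k\le j}\Delta_k|^4\le C(j-i)^2$.
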